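\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumD}{\sum_{K\in\F^\pm(X)}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the omega result for cubic field counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho, Fiorilli, Lee and S\"odergren showed, under the Generalized Riemann Hypothesis, that an error term $O_\eps(p^\omega X^{\theta+\eps})$ in the count of cubic fields with prescribed splitting at $p$ must have $\theta+\omega\geq\frac12$. They deduced this from an asymptotic formula for the $1$-level density. We give a one-page proof which counts split and inert primes directly, with no explicit formula and no sum over zeros. We also give a short derivation of their $1$-level density formula. Finally, we show that $\theta+\omega\geq\frac12$ holds unconditionally for counts with splitting conditions at arbitrarily many primes.
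\end{abstract}

\section{Introduction}

The conjectures of Katz and Sarnak~\cite{KS} describe the zeros near the central point in a family of $L$-functions. For Dedekind zeta functions of cubic fields they have been studied by Yang~\cite{Y}, Cho and Kim~\cite{CK}, Shankar, S\"odergren and Templier~\cite{SST1,SST2} and Ahlquist~\cite{A2}, using counts of fields to obtain information on zeros. Cho, Fiorilli, Lee and S\"odergren~\cite{CFLS} found an implication in the other direction: the zeros limit the accuracy of the counts. The purpose of this paper is to give a simpler proof of their theorem.

Fix a sign $\pm$. Let $\F^\pm(X)$ be the set of isomorphism classes of non-Galois cubic fields $K$ with $0<\pm D_K<X$, and let $N^\pm(X)$ be its cardinality. Davenport and Heilbronn~\cite{DH} proved that $N^\pm(X)\sim C_1^\pm X$. The refinement
\begin{equation}\label{total}
N^\pm(X)=C_1^\pm X+C_2^\pm X^{\frac56}+O_\eps(X^{\theta+\eps})
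\end{equation}
with some $\theta<\frac56$ was conjectured by Roberts~\cite{Ro} and proved in~\cite{BST,TT}. The constants are
$$C_1^+=\frac1{12\zeta(3)},\qquad C_1^-=3C_1^+,\qquad C_2^+=\frac{4\zeta(\frac13)}{5\Gamma(\frac23)^3\zeta(\frac53)}<0,\qquad C_2^-=\sqrt3\,C_2^+.$$
Let $N_p^\pm(X,T)$ count the fields of $\F^\pm(X)$ in which the prime $p$ has splitting type $T$. The exponents $\theta,\omega\geq0$ are called \emph{admissible} if, for every $\eps>0$,
\begin{equation}\label{local}
N_p^\pm(X,T)=A_p^\pm(T)X+B_p^\pm(T)X^{\frac56}+O_\eps(p^\omega X^{\theta+\eps})
\end{equation}
uniformly in $p$, $T$ and $X\geq1$. The coefficients are recalled in Section~\ref{sec:background}. Bhargava, Taniguchi and Thorne~\cite{BTT} proved that $\theta=\omega=\frac23$ is admissible, and Ahlquist~\cite{A2} has recently brought the exponent of $X$ below $\frac23$. The omega result of~\cite{CFLS} is the following.

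\begin{theorem}[{\cite[Theorem 1.1]{CFLS}}]\label{thm:omega}
Assume the Generalized Riemann Hypothesis (GRH) for $\zeta_K(s)$, for all $K\in\bigcup_X\F^\pm(X)$. Then all admissible exponents satisfy $\theta+\omega\geq\frac12$.
\end{theorem}

Our proof looks at twice the number of fields in which $p$ splits completely, minus the number in which $p$ is inert. In this difference the terms of order $X$ in~\eqref{local} cancel exactly, leaving a term of fixed sign and size $X^{5/6}p^{-1/3}$. Summed over primes up to about $Y$, it has size $X^{5/6}Y^{2/3}$. Summing over the primes first, one field at a time, GRH gives at most about $XY^{1/2}$. This is too small once $Y$ passes $X$. So for $p$ slightly larger than $X$, the errors in~\eqref{local} must be as large as $X^{5/6}p^{-1/3}\approx X^{1/2}$.

In~\cite{CFLS}, Theorem~\ref{thm:omega} is derived from a version of the next result. Let $\phi$ be a real even Schwartz function whose Fourier transform $\widehat\phi(\xi)=\int_{\mathbb R}\phi(t)e^{-2\pi i\xi t}dt$ has compact support, so that $\phi$ extends to an entire function. Put
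$$L:=\log\frac X{(2\pi e)^2},\qquad v:=\frac{C_2^\pm}{C_1^\pm}X^{-\frac16}\Big(1-\frac{C_2^\pm}{C_1^\pm}X^{-\frac16}\Big),\qquad \D_\phi(K):=\sum_{\gamma_K}\phi\Big(\frac{L\gamma_K}{2\pi}\Big),$$
where $\frac12+i\gamma_K$ runs over the non-trivial zeros of $\zeta_K(s)/\zeta(s)$.

\begin{theorem}[{\cite[Theorem 1.2]{CFLS}}]\label{thm:density}
Let $\frac12\leq\theta<\frac56$ and $\omega\geq0$ be admissible, and let $\sigma:=\sup(\operatorname{supp}\widehat\phi)$. For large $X$,
\begin{multline*}
\frac1{N^\pm(X)}\sumD\D_\phi(K)=\widehat\phi(0)\Big(1+\frac{\log(4\pi^2e)-v/5}L\Big)+\frac1\pi\int_{-\infty}^\infty\phi\Big(\frac{Lr}{2\pi}\Big)\Re\frac{\Gamma_\pm'}{\Gamma_\pm}(\tfrac12+ir)\,dr\\
-\frac2L\sum_{p}\sum_{m\geq1}\frac{\log p}{p^{m/2}}\widehat\phi\Big(\frac{\log p^m}L\Big)\Big(x_p\big(\theta_m+\tfrac1p\big)+v\beta_m(p)\Big)+O_{\eps,\phi}\big(X^{\theta-1+\sigma(\omega+\frac12)+\eps}\big).
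\end{multline*}
Here $\Gamma_\pm$ and $x_p$ are defined in Section~\ref{sec:background}, and $\theta_m$ and $\beta_m(p)$ in~\eqref{theta} and~\eqref{beta}.
\end{theorem}

The error term is a power saving when $\sigma<(1-\theta)/(\omega+\frac12)$, which is the range stated in~\cite{CFLS}. Our proofs of Theorems~\ref{thm:omega} and~\ref{thm:density} are independent of each other.

We do not remove GRH from Theorem~\ref{thm:omega} itself. However, the counting theorems of~\cite{TT,BTT} allow conditions at any finite set of primes. For estimates of that kind our argument can be run over integers instead of primes, and then it needs no hypothesis on zeros.

\begin{theorem}\label{thm:several}
Suppose that the several-prime estimate~\eqref{several} holds with exponents $\theta,\omega\geq0$. Then, unconditionally, $\theta+\omega\geq\frac12$.
\end{theorem}

\begin{remark}
The idea of playing the bias $X^{5/6}p^{-1/3}$ against GRH, at primes just beyond $X$, is due to~\cite{CFLS}. Ahlquist~\cite{A1} followed their method over function fields. In both papers the bias is detected in the $1$-level density. In~\cite{CFLS} this takes the explicit formula, the mean of $\log|D_K|$, an expansion of $1/N^\pm(X)$, asymptotics for two sums over prime powers, a bound for the archimedean integral, and the Riemann--von Mangoldt formula. Section~\ref{sec:omega} uses none of these, and it needs~\eqref{local} for only two splitting types. Its analytic input, Lemma~\ref{lem:GRH}, is classical. We prove it by Littlewood's method.

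Our proof of Theorem~\ref{thm:density} follows the plan of~\cite{CFLS}, with all the averaging done by one elementary lemma. The coefficient averages used for Theorem~\ref{thm:several} appear in~\cite[Section 4]{CFLS} and~\cite{SST2}, but we have not seen that theorem stated before.
\end{remark}

\section{Background}\label{sec:background}

Let $K$ be a non-Galois cubic field. The quotient $L(s,f_K):=\zeta_K(s)/\zeta(s)$ is the Hecke $L$-function of a cubic character of $\Q(\sqrt{D_K})$. By Hecke's theory, the completed function
$$\Lambda(s,f_K):=|D_K|^{\frac s2}\Gamma_\pm(s)L(s,f_K),\qquad \Gamma_+(s):=\pi^{-s}\Gamma(\tfrac s2)^2,\qquad\Gamma_-(s):=\pi^{-s}\Gamma(\tfrac s2)\Gamma(\tfrac{s+1}2),$$
is entire of order $1$ and invariant under $s\mapsto1-s$. Here $\pm$ is the sign of $D_K$. The Phragm\'en--Lindel\"of principle between the lines $\Re s=-\eps$ and $\Re s=1+\eps$ gives the convexity bound (see~\cite[Section 5.2]{IK}), which we use in the form
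\begin{equation}\label{convexity}
L(s,f_K)\ll_\eps|D_K|^{\frac12}(2+|\Im s|)\qquad(\Re s\geq\eps).
\end{equation}

For $\Re s>1$ write
$$L(s,f_K)=\sum_{n\geq1}\frac{\lambda_K(n)}{n^s},\qquad-\frac{L'}L(s,f_K)=\sum_{n\geq1}\frac{\Lambda(n)a_K(n)}{n^s}.$$
The table below gives these coefficients at prime powers, as read off from the Euler product of $\zeta_K(s)$, and defines local weights $c_k(p)$ and $d_k(p)$. We write $u:=p^{-1/3}$, and $\one_{\mathcal P}$ is the indicator of the statement $\mathcal P$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
T_k&p\mathcal O_K&a_K(p^m)&\lambda_K(p^m)&c_k(p)&d_k(p)\\\hline
T_1&\p_1\p_2\p_3&2&m+1&1/6&(1+u)^3/6\\
T_2&\p_1\p_2&2\cdot\one_{2\mid m}&\one_{2\mid m}&1/2&(1+u)(1+u^2)/2\\
T_3&\p_1&3\cdot\one_{3\mid m}-1&\one_{3\mid m}-\one_{3\mid m-1}&1/3&(1+u^3)/3\\
T_4&\p_1^2\p_2&1&1&u^3&u^3(1+u)^2\\
T_5&\p_1^3&0&0&u^6&u^6(1+u)
\end{array}
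$$
The coefficients in~\eqref{local} are $A_p^\pm(T_k)=C_1^\pm x_pc_k(p)$ and $B_p^\pm(T_k)=C_2^\pm y_pd_k(p)$, where
$$x_p:=\frac1{1+u^3+u^6},\qquad y_p:=\frac{1-u}{(1-u^5)(1+u^3)}.$$
These factors make $\sum_kx_pc_k(p)=\sum_ky_pd_k(p)=1$. Summing~\eqref{local} over $T$ at $p=2$ therefore gives~\eqref{total}. The two facts behind the omega result are
\begin{equation}\label{key}
2c_1(p)-c_3(p)=0,\qquad b_p:=y_p\big(2d_1(p)-d_3(p)\big)=\frac{u(1-u^2)}{(1-u^5)(1+u^3)}\geq\frac15p^{-\frac13}.
\end{equation}
The inequality holds because $u\leq2^{-1/3}$.

Finally, the \emph{several-prime estimate} is the following assertion. For every $\eps>0$, all distinct primes $p_1,\dots,p_J$, all $k_1,\dots,k_J$ and all $X\geq1$, the number of $K\in\F^\pm(X)$ in which each $p_j$ has type $T_{k_j}$ equals
\begin{equation}\label{several}
C_1^\pm X\prod_{j=1}^Jx_{p_j}c_{k_j}(p_j)+C_2^\pm X^{\frac56}\prod_{j=1}^Jy_{p_j}d_{k_j}(p_j)+O_\eps\big((p_1\cdots p_J)^\omega X^{\theta+\eps}\big),
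\end{equation}
with an implied constant independent of $J$. It is used only in Section~\ref{sec:several}.

From now on $0<\eps<\frac12$, and implied constants may depend on $\eps$, $\theta$, $\omega$ and $\phi$.

\section{Split and inert primes}\label{sec:omega}

We begin with square-root cancellation for a single field.

\begin{lemma}\label{lem:GRH}
If $\zeta_K(s)$ has no zero with $\Re s>\frac12$, then uniformly in $K$ and $Y\geq1$,
$$\sum_{p\nmid D_K}a_K(p)(\log p)e^{-p/Y}\ll Y^{\frac12+\eps}\log|D_K|.$$
\end{lemma}

\begin{proof}
The function $L(s,f_K)$ has no zero with $\Re s>\frac12$. Hence, for real $t$,
$$h(z):=\log\frac{L(2+it+z,f_K)}{L(2+it,f_K)}$$
is holomorphic on $|z|\leq R:=\frac32-\frac\eps2$, with $h(0)=0$. By~\eqref{convexity} and the bound $|L(2+it,f_K)|\geq\zeta(2)^{-2}$, we have $\Re h\leq M$ on this disc for some $M\ll\log(|D_K|(2+|t|))$. The Borel--Carath\'eodory inequality $|h'(z)|\leq2MR/(R-|z|)^2$ (see~\cite[Lemma 6.2]{MV}) gives
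$$\frac{L'}L(s,f_K)\ll\log\big(|D_K|(2+|\Im s|)\big)\qquad(\tfrac12+\eps\leq\Re s\leq2).$$
Since $\Gamma(s)$ decays exponentially on vertical lines, Mellin inversion and a contour shift yield
$$\sum_{n\geq1}\Lambda(n)a_K(n)e^{-n/Y}=-\frac1{2\pi i}\int_{(\frac12+\eps)}\frac{L'}L(s,f_K)\Gamma(s)Y^s\,ds\ll Y^{\frac12+\eps}\log|D_K|.$$
The primes dividing $D_K$ contribute at most $\log|D_K|$ to the sum. The terms $n=p^m$ with $m\geq2$ contribute $O(Y^{1/2+\eps})$, because $e^{-n/Y}\leq(Y/n)^{1/2+\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
For $X,Y\geq2$, consider
$$S:=\sum_p\big(2N_p^\pm(X,T_1)-N_p^\pm(X,T_3)\big)(\log p)e^{-p/Y}.$$
At an unramified prime, $a_K(p)$ equals $2$, $0$ or $-1$ according as the type is $T_1$, $T_2$ or $T_3$. So Lemma~\ref{lem:GRH} and the bound $N^\pm(X)\ll X$ give
\begin{equation}\label{upper}
S=\sumD\ \sum_{p\nmid D_K}a_K(p)(\log p)e^{-p/Y}\ll X^{1+\eps}Y^{\frac12+\eps}.
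\end{equation}
On the other hand, \eqref{local} and~\eqref{key} give
$$S=C_2^\pm X^{\frac56}\sum_pb_p(\log p)e^{-p/Y}+O\big(X^{\theta+\eps}Y^{1+\omega+\eps}\big).$$
Every term of the last sum is positive, so by~\eqref{key} and Chebyshev's bound,
\begin{equation}\label{lower}
\sum_pb_p(\log p)e^{-p/Y}\gg Y^{-\frac13}\sum_{p\leq Y}\log p\gg Y^{\frac23}.
\end{equation}
As $C_2^\pm\neq0$, we conclude that
\begin{equation}\label{compare}
X^{\frac56}Y^{\frac23}\ll(XY)^\eps\big(XY^{\frac12}+X^\theta Y^{1+\omega}\big).
\end{equation}
Take $Y=X^A$ with $A>1$ fixed. Letting $X\to\infty$ and then $\eps\to0$, we obtain
$$\tfrac56+\tfrac23A\leq\max\big(1+\tfrac12A,\ \theta+(1+\omega)A\big).$$
The left-hand side exceeds $1+\frac12A$, so it is at most $\theta+(1+\omega)A$. Letting $A\to1$ gives $\theta+\omega\geq\frac12$.
\end{proof}

\begin{remark}
The argument also locates a large error, of known sign, at every large $X$. Let $\Delta_p$ be twice the error in~\eqref{local} for $T_1$, minus the error for $T_3$. Assume GRH, fix $\eta>0$ and take $Y=X^{1+\eta/2}$. Since $C_2^\pm<0$, the bounds~\eqref{upper} and~\eqref{lower} give $\sum_p\Delta_p(\log p)e^{-p/Y}\geq cX^{5/6}Y^{2/3}$ for some $c>0$ and all large $X$. The primes $p>X^{1+\eta}$ contribute $o(1)$, as $\Delta_p\ll X$, and the weights $(\log p)e^{-p/Y}$ have sum $O(Y)$. Hence for all large $X$ some prime $p\leq X^{1+\eta}$ has $\Delta_p\geq X^{1/2-\eta}$.
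\end{remark}

\section{Lower-order terms in the $1$-level density}\label{sec:density}

In this section $\theta$ and $\omega$ are as in Theorem~\ref{thm:density}, and $X$ is large. Every average that we need is an instance of the following lemma.

\begin{lemma}\label{lem:mean}
Suppose that $S=aC_1^\pm X+bC_2^\pm X^{5/6}+O(RX^{\theta+\eps})$, where $|a|,|b|\leq2$ and $R\geq1$. Then
$$\frac S{N^\pm(X)}=a+v(b-a)+O(RX^{\theta-1+\eps}).$$
\end{lemma}

\begin{proof}
By~\eqref{total} we have $S-aN^\pm(X)=(b-a)C_2^\pm X^{5/6}+O(RX^{\theta+\eps})$. Divide by $N^\pm(X)\asymp X$. Using~\eqref{total} again, $C_2^\pm X^{5/6}/N^\pm(X)=v+O(X^{-1/2}+X^{\theta-1+\eps})$, and $X^{-1/2}\leq X^{\theta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Weil's explicit formula (see~\cite[Proposition 2.1]{RS}) reads
\begin{equation}\label{explicit}
\begin{split}
\D_\phi(K)={}&\frac{\widehat\phi(0)}L\log|D_K|+\frac1\pi\int_{-\infty}^\infty\phi\Big(\frac{Lr}{2\pi}\Big)\Re\frac{\Gamma_\pm'}{\Gamma_\pm}(\tfrac12+ir)\,dr\\
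&-\frac2L\sum_{n\geq1}\frac{\Lambda(n)a_K(n)}{\sqrt n}\widehat\phi\Big(\frac{\log n}L\Big).
\end{split}
\end{equation}
Indeed, by the residue theorem and the functional equation, the left-hand side equals
$$\frac1{\pi i}\int_{(2)}\phi\Big(\frac{L(s-\frac12)}{2\pi i}\Big)\frac{\Lambda'}\Lambda(s,f_K)\,ds,$$
and one expands $\Lambda'/\Lambda$ and moves each term to $\Re s=\frac12$. Only $\log|D_K|$ and $a_K(n)$ depend on $K$.

First, by~\eqref{total},
$$\sumD\log\frac X{|D_K|}=\int_1^XN^\pm(t)\frac{dt}t=C_1^\pm X+\tfrac65C_2^\pm X^{\frac56}+O(X^{\theta+\eps}).$$
By Lemma~\ref{lem:mean}, the mean of $\log|D_K|$ is $\log X-1-v/5+O(X^{\theta-1+\eps})$. Note that $\log X-1=L+\log(4\pi^2e)$.

Next, put
\begin{equation}\label{theta}
\theta_m:=\one_{2\mid m}+\one_{3\mid m},\qquad\kappa_m(p):=\theta_m(1+u^2)+(1-\one_{3\mid m})u,
\end{equation}
\begin{equation}\label{beta}
\beta_m(p):=y_p(1+u)\big(\kappa_m(p)+u^3+u^4\big)-x_p\big(\theta_m+\tfrac1p\big).
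\end{equation}
By~\eqref{local} and the table, $\sum_Ka_K(p^m)$ satisfies the hypothesis of Lemma~\ref{lem:mean} with $R=p^\omega$ and
\begin{align*}
a&=x_p\big(2c_1-c_3+c_4+2c_2\one_{2\mid m}+3c_3\one_{3\mid m}\big)=x_p\big(\theta_m+\tfrac1p\big),\\
b&=y_p\big(2d_1-d_3+d_4+2d_2\one_{2\mid m}+3d_3\one_{3\mid m}\big)\\
&=y_p(1+u)\big(u+u^3+u^4+(1+u^2)\one_{2\mid m}+(1-u+u^2)\one_{3\mid m}\big)=a+\beta_m(p).
\end{align*}
Both are weighted means of numbers in $[-1,2]$, so $|a|,|b|\leq2$. The mean of $a_K(p^m)$ is therefore $x_p(\theta_m+\frac1p)+v\beta_m(p)+O(p^\omega X^{\theta-1+\eps})$.

Inserting the two means in~\eqref{explicit} gives the stated main terms. Only $n\leq X^\sigma$ occur, so the total error is
$$\ll X^{\theta-1+\eps}\sum_{n\leq X^\sigma}n^{\omega-\frac12}\ll X^{\theta-1+\sigma(\omega+\frac12)+\eps}.\qedhere$$
\end{proof}

\section{Conditions at several primes}\label{sec:several}

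We repeat the argument of Section~\ref{sec:omega} with $L(s,f_K)$ in place of its logarithmic derivative. Since $L(s,f_K)$ is entire, its zeros play no part.

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Let $Y\geq X\geq2$. By Mellin inversion and~\eqref{convexity},
\begin{equation}\label{integers}
\sumD\ \sum_{n\geq1}\lambda_K(n)e^{-n/Y}=\sumD\frac1{2\pi i}\int_{(\eps)}L(s,f_K)\Gamma(s)Y^s\,ds\ll X^{\frac32}Y^\eps\leq XY^{\frac12+\eps}.
\end{equation}
If $n$ has $J$ distinct prime factors, then $\lambda_K(n)$ is determined by their splitting types, and $5^J|\lambda_K(n)|\ll n^\eps$. Summing~\eqref{several} over the $5^J$ possibilities gives
\begin{equation}\label{lambda}
\sumD\lambda_K(n)=C_1^\pm Xf(n)+C_2^\pm X^{\frac56}g(n)+O(n^{\omega+\eps}X^{\theta+\eps}).
\end{equation}
Here $f$ and $g$ are multiplicative, and $f(p^m)$ and $g(p^m)$ are the means of the column $\lambda_K(p^m)$ of the table with weights $x_pc_k(p)$ and $y_pd_k(p)$, respectively. For $n=1$ this is~\eqref{total}.

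We have $f(p)=x_p/p$ by~\eqref{key}, and $|f(p^m)|\leq m+1$. Thus $\sum_n|f(n)|n^{-1/2-\eps}$ converges, and
$$\sum_{n\geq1}f(n)e^{-n/Y}\ll Y^{\frac12+\eps}.$$
For $m\geq1$, the entry $\lambda_K(p^m)$ is at least $2$ for $T_1$, at least $-1$ for $T_3$, and non-negative for the other types. So $g(p^m)\geq b_p>0$. In particular $g$ is positive, and Chebyshev's bound gives
$$\sum_{n\geq1}g(n)e^{-n/Y}\geq\sum_{p\leq Y}b_pe^{-p/Y}\gg\frac{Y^{2/3}}{\log Y}.$$
Now sum~\eqref{lambda} against $e^{-n/Y}$ and compare with~\eqref{integers}. This yields~\eqref{compare} for $Y\geq X$, with $2\eps$ in place of $\eps$. Taking $Y=X^A$ with $A>1$ as before, we obtain $\theta+\omega\geq\frac12$.
\end{proof}

\end{document}
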